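# A Riemann-sum approach to noncommutative stochastic calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the main theorems of Jekel, Kemp, and Nikitopoulos on noncommutative stochastic calculus: the existence of stochastic integrals, the existence of quadratic covariations, and Itô's formula. Both existence theorems come from one telescoping identity and the Pythagorean theorem, with no Doléans measure, completed space of integrands, or product rule. Quadratic covariation is constructed without stochastic integrals, and Itô's formula is proven without a prior theory of quadratic covariation. As a result, the formula extends to a class of processes that is stable under adapted $C^2$ maps.

**Keyphrases:** noncommutative martingale, Riemann sum, stochastic integral, quadratic covariation, Itô's formula

## 1. Introduction

The chain rule of stochastic calculus has a second-order term. If $X$ is a continuous semimartingale in $\mathbb R^n$ and $F$ is a $C^2$ map, then

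$$
F(X(t))=F(X(0))+\int_0^t DF(X)[dX]+\frac12\int_0^t D^2F(X)[dX,dX].\tag{1.1}
$$

Itô [8] found this rule for processes driven by Brownian motion, and Kunita and Watanabe [12] extended it to martingales. Noncommutative versions were first obtained for particular noises: on Fock space by Hudson and Parthasarathy [7], for free Brownian motion by Biane and Speicher [2], and for free Lévy processes by Anshelevich [1].

Jekel, Kemp, and Nikitopoulos [9] showed that (1.1) holds as written in a filtered tracial operator algebra, with no independence assumption. They also constructed both kinds of integral for general adapted linear and bilinear integrands. Their sequel [10] carries the first-order integral over to $L^p$. The purpose of this paper is to prove the main theorems of [9], at full strength, by a more elementary route.

Section 1.1 explains the method and its sources, and Section 1.2 states the theorems. Section 2 contains our two tools. Sections 3, 4, and 5 treat stochastic integrals, quadratic covariation, and Itô's formula. A reader interested only in Itô's formula may skip Section 4.

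### 1.1. Philosophy of the approach

The proof in [9] has three stages, each resting on the one before.

1. The stochastic integral is built from vector-valued Lebesgue–Stieltjes integration, a Doléans-type measure, and a completion of the elementary predictable processes. Dominated convergence then identifies it with a limit of Riemann sums.
2. This integral gives a product rule for bilinear processes of bounded variation. Two extensions by continuity turn the product rule into a theory of quadratic covariation.
3. Both theories are applied to the terms of a Taylor expansion.

We instead compare a Riemann sum directly with the sum over a refinement. For linear and quadratic sums alike, the difference consists of mutually orthogonal terms and terms whose norms have a small sum. This replaces the first two stages with two short, independent estimates, (3.2) and (4.2). In the third stage, we use Taylor's formula to *prove* that the second-order sums converge. The whole of Itô's formula therefore rests on first-order sums.

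These ideas have precedents.

- The closest noncommutative one is due to Łuczak [14]. He constructed the one-sided integrals $\int f\,dX$ and $\int dX\,f$ by refinement and orthogonality, and obtained a quadratic variation from them through the product rule.
- Comparing quadratic sums directly is a textbook method for bounded scalar martingales [16, §IV.1].
- The three-point defect in Lemma 2.2 comes from the sewing lemma [3, 5]. Lê [13] combined it with martingale cancellation to treat classical Itô calculus under power-type bounds. Here no rate of continuity is assumed.
- Föllmer [4] used Taylor's formula to deduce the convergence of first-order sums from that of quadratic sums; see [6] for Banach spaces. We run his argument in the opposite direction, as is customary for $F(x)=x^2$.

The definitions below are those of [9], apart from that of a norm-continuous semimartingale. The Cauchy–Schwarz bound (4.1), its use in approximation, and the form of the Taylor expansion also appear there. No result of [9] is used in our proofs. The longer construction in [9] also accommodates discontinuous integrands, which do not occur in its main theorems and are not treated here.

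### 1.2. Summary of main results

Let $\mathcal A,\mathcal B,\mathcal C$ be **filtered $\mathrm C^*$-probability spaces**. Thus $\mathcal A$ is a unital $\mathrm C^*$-algebra with a faithful tracial state $\mathbb E$ and an increasing family $(\mathcal A_t)_{t\ge0}$ of unital $\mathrm C^*$-subalgebras, and likewise for $\mathcal B$ and $\mathcal C$. This includes the $\mathrm W^*$ setting.

Write $L^p(\mathcal A)$ for the completion of $\mathcal A$ in the norm $\|x\|_p=\mathbb E[|x|^p]^{1/p}$, and set $L^\infty(\mathcal A)=\mathcal A$. In each space, $E_t$ denotes the conditional expectation at time $t$. "Linear" always means real-linear.

A process $X\colon\mathbb R_+\to L^p(\mathcal A)$ is **adapted** if $X(t)\in L^p(\mathcal A_t)$ for all $t$. An adapted process $M$ is a **martingale** if $E_sM(t)=M(s)$ for $s\le t$. An adapted process is **$(L^p,L^q)$-decomposable** if

$$
X=X(0)+M+A,\qquad M(0)=A(0)=0,
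$$

where $M$ is an $L^p$-continuous martingale and $A$ is adapted, $L^q$-continuous, and of locally bounded variation in $L^q$. When $p=q$, we say **$L^p$-decomposable**.

For linear and bilinear maps between the algebras, $\|H\|_{p;q}$ and $\|\Lambda\|_{p,q;r}$ are the best constants in

$$
\|Hx\|_q\le C\|x\|_p\quad\text{and}\quad\|\Lambda[x,y]\|_r\le C\|x\|_p\|y\|_q .
$$

Bounded maps are extended to the completions without comment. Put

$$
|||H|||=\sup_{1\le p\le\infty}\|H\|_{p;p},\qquad
|||\Lambda|||=\sup_{\substack{1\le p,q,r\le\infty\\1/p+1/q=1/r}}\|\Lambda\|_{p,q;r}.
$$

A bounded linear map $H\colon L^2\to L^2$ is **$t$-adapted** if $E_uH=HE_u$ for all $u\ge t$. A bounded bilinear map $\Lambda\colon L^2\times L^2\to L^1$ is **$t$-adapted** if, for all $u\ge t$,

$$
E_u\Lambda[x,y]=\Lambda[E_ux,E_uy]\quad\text{whenever }E_ux=x\text{ or }E_uy=y.\tag{1.2}
$$

A process of such maps is **adapted** if its value at each time $t$ is $t$-adapted.

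**Notation 1.1 (Riemann sums).** Write $Z_{st}=Z(t)-Z(s)$. If $\pi$ is a partition of $[a,b]$, then $|\pi|$ is its mesh and $\sum_\pi$ is the sum over its cells $[s,t]$. Define

$$
\int_a^bH[dX]=\lim_{|\pi|\to0}\sum_\pi H(s)[X_{st}],\qquad
\int_a^b\Lambda[dX,dY]=\lim_{|\pi|\to0}\sum_\pi\Lambda(s)[X_{st},Y_{st}].
$$

We say that such an integral **exists** in a given norm if the sums converge in that norm uniformly over $[a,b]\subseteq[0,T]$, for every $T$. Concatenating partitions shows that it is then additive over adjacent intervals.

**Theorem 1.2 (Stochastic integral).** *Let $X\colon\mathbb R_+\to L^2(\mathcal A)$ be $L^2$-decomposable. Let $H$ be an adapted, $\|\cdot\|_{2;2}$-continuous process of bounded linear maps $L^2(\mathcal A)\to L^2(\mathcal B)$. Then $\int_0^\cdot H[dX]$ exists in $L^2$ and is $L^2$-decomposable.*

**Theorem 1.3 (Quadratic covariation).** *Let $X\colon\mathbb R_+\to L^2(\mathcal A)$ and $Y\colon\mathbb R_+\to L^2(\mathcal B)$ be $L^2$-decomposable, with martingale parts $M$ and $N$. Let $\Lambda$ be an adapted, $\|\cdot\|_{2,2;1}$-continuous process of bounded bilinear maps $L^2(\mathcal A)\times L^2(\mathcal B)\to L^1(\mathcal C)$. Suppose that*

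1. *for each $t$, $\Lambda(t)[\mathcal A,\mathcal B]\subseteq\mathcal C$ and $|||\Lambda(t)|||<\infty$;*
2. *$M$ and $N$ are locally uniform $L^2$-limits of $L^\infty$-continuous martingales.*

*Then $\int_0^\cdot\Lambda[dX,dY]$ exists in $L^1$ and equals $\int_0^\cdot\Lambda[dM,dN]$. It is adapted, $L^1$-continuous, and of locally bounded variation in $L^1$.*

To state Itô's formula, choose $\mathcal A_\beta\in\{\mathcal A,\mathcal A_{\rm sa}\}$, $\mathcal B_\gamma\in\{\mathcal B,\mathcal B_{\rm sa}\}$, and an open set $\mathcal U\subseteq\mathcal A_\beta\times\mathcal B_\gamma$. Multilinear maps on self-adjoint parts are identified with their complex-multilinear extensions. A continuous map $F\colon\mathcal U\to\mathcal C$ is **adapted $C^{1,2}$** if the following hold.

- The partial Fréchet derivatives $D_1F$, $D_2F$, and $D_2^2F$ exist, have finite $|||\cdot|||$-norm, and are $|||\cdot|||$-continuous on $\mathcal U$.
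- At every $z\in\mathcal U\cap(\mathcal A_t\times\mathcal B_t)$, these derivatives are $t$-adapted and $F(z)\in\mathcal C_t$.

Call $X\colon\mathbb R_+\to\mathcal B$ a **norm-continuous semimartingale** if it is adapted, $L^\infty$-continuous, and $(L^2,L^1)$-decomposable. Every $L^\infty$-decomposable process is one.

**Theorem 1.4 (Itô's formula).** *Let $A\colon\mathbb R_+\to\mathcal A$ be adapted, norm-continuous, and of locally bounded variation in norm. Let $X\colon\mathbb R_+\to\mathcal B$ be a norm-continuous semimartingale. If $Z=(A,X)$ takes values in $\mathcal U$ and $F\colon\mathcal U\to\mathcal C$ is adapted $C^{1,2}$, then*

$$
F(Z)=F(Z(0))+\int_0^\cdot D_1F(Z)[dA]+\int_0^\cdot D_2F(Z)[dX]+\frac12\int_0^\cdot D_2^2F(Z)[dX,dX].
$$

*The first integral exists in operator norm and the other two in $L^1$. The second exists in $L^2$ if $X$ is $L^2$-decomposable. Moreover, $F(Z)$ is a norm-continuous semimartingale.*

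Theorems 1.2 and 1.3 are the construction theorems stated in [9, §1.2]. For $L^\infty$-decomposable $X$, Theorem 1.4 gives the general Itô formula of [9, §6.2]. Taking $F$ independent of its first argument gives the adapted $C^2$ formula (1.1) stated in [9, §1.2]. The remaining theorem stated there, the Burkholder–Davis–Gundy inequalities, is Corollary 4.2 below.

## 2. Preliminaries

The three theorems require only these standard facts about noncommutative integration:

- $\|\cdot\|_1\le\|\cdot\|_2\le\|\cdot\|_\infty$, and $|\mathbb E[xy]|\le\|x\|_\infty\|y\|_1$.
- $E_t$ is a contractive projection of $L^1(\mathcal A)$ onto $L^1(\mathcal A_t)$. Its restriction to $L^2(\mathcal A)$ is the orthogonal projection onto $L^2(\mathcal A_t)$.

From now on, fix $T>0$. All partitions are partitions of subintervals $[a,b]$ of $[0,T]$.

**Notation 2.1.** For a function $Z$ with values in a normed space, $V(Z)$ is its variation on $[0,T]$, and

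$$
\omega_Z(\delta)=\sup\{\|Z_{st}\|:0\le s\le t\le T,\ t-s\le\delta\}.
$$

We write $V_p$ for variation in $L^p$. For $L^2$-valued $Z$, define the seminorm $|Z|_\pi=\big(\sum_\pi\|Z_{st}\|_2^2\big)^{1/2}$. Finally, in any of our spaces, put

$$
\mathcal D_{st}=\{x\in L^2:E_tx=x,\ E_sx=0\}.
$$

The closed subspaces $\mathcal D_{st}$ grow with the interval $[s,t]$, and they are orthogonal for non-overlapping intervals. Our first tool is the Pythagorean theorem:

$$
\Big\|\sum_\pi d_{st}\Big\|_2^2=\sum_\pi\|d_{st}\|_2^2\qquad(d_{st}\in\mathcal D_{st}).\tag{2.1}
$$

An $L^2$-martingale $M$ has $M_{st}\in\mathcal D_{st}$. For such an $M$, and for $A$ continuous and of bounded variation in $L^2$, we therefore have

$$
|M|_\pi=\|M_{ab}\|_2\le\|M_{0T}\|_2,\qquad
|A|_\pi^2\le\omega_A(|\pi|)\,V_2(A)\xrightarrow{|\pi|\to0}0.\tag{2.2}
$$

A process of both kinds is constant, so the martingale part of an $L^2$-decomposable process is unique.

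Our second tool is algebraic.

**Lemma 2.2 (Refinement identity).** *Let $G(s,t)$, $s\le t$, be vectors with $G(s,s)=0$. Put*

$$
G(\pi)=\sum_\pi G(s,t),\qquad \partial G(r,s,t)=G(r,t)-G(r,s)-G(s,t).
$$

*Let $\rho$ refine $\pi$. For each cell $[s,t]$ of $\rho$, let $r$ be the left endpoint of the cell of $\pi$ containing it, so that $t-r\le|\pi|$. Then*

$$
G(\pi)-G(\rho)=\sum_\rho\partial G(r,s,t).
$$

*Proof.* Over the cells of $\rho$ inside a cell $[r,r']$ of $\pi$, the differences $G(r,t)-G(r,s)$ telescope to $G(r,r')$. ∎

Any two partitions of an interval have a common refinement. Hence, in a Banach space, the sums $G(\pi)$ converge uniformly over $[a,b]\subseteq[0,T]$ provided that

$$
\sup\{\|G(\pi)-G(\rho)\|:\rho\text{ refines }\pi,\ |\pi|\le\delta\}\xrightarrow{\delta\to0}0.\tag{2.3}
$$

## 3. Stochastic integrals

**Proposition 3.1.**

1. *Let $\mathcal V,\mathcal W$ be Banach spaces. Let $A\colon\mathbb R_+\to\mathcal V$ be continuous and of locally bounded variation, and let $H$ be a norm-continuous process of bounded linear maps $\mathcal V\to\mathcal W$. Then $\int_0^\cdot H[dA]$ exists in $\mathcal W$, is continuous, and has locally bounded variation.*
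2. *Let $M$ be an $L^2$-continuous martingale, and let $H$ be as in Theorem 1.2. Then $\int_0^\cdot H[dM]$ exists in $L^2$ and is an $L^2$-continuous martingale.*

*Proof.* Let $Z$ be $A$ or $M$, and put $G(s,t)=H(s)[Z_{st}]$. Then

$$
\partial G(r,s,t)=-H_{rs}[Z_{st}].
$$

In the first case, Lemma 2.2 and the triangle inequality give

$$
\|G(\pi)-G(\rho)\|\le\omega_H(|\pi|)\,V(A),\tag{3.1}
$$

so (2.3) holds. The norm of $\int_a^bH[dA]$ is at most $\sup_{[0,T]}\|H\|$ times the variation of $A$ on $[a,b]$. Thus the integral has bounded variation on $[0,T]$.

In the second case, $H(r)$ and $H(s)$ intertwine $E_s$ and $E_t$, so they map $\mathcal D_{st}$ into $\mathcal D_{st}$. Lemma 2.2, (2.1), and (2.2) give

$$
\|G(\pi)-G(\rho)\|_2=\Big(\sum_\rho\|H_{rs}[M_{st}]\|_2^2\Big)^{1/2}\le\omega_H(|\pi|)\,\|M_{0T}\|_2,\tag{3.2}
$$

so (2.3) holds again. Each $G(\pi)$ lies in $\mathcal D_{ab}$, hence so does $\int_a^bH[dM]$. Therefore the integral is a martingale.

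In both cases, uniform convergence applied to $\pi=\{a,b\}$ shows that $\int_a^bH[dZ]-H(a)[Z_{ab}]\to0$ as $b-a\to0$. This proves continuity. ∎

*Proof of Theorem 1.2.* Write $X=X(0)+M+A$, and apply Proposition 3.1 to $M$ and to $A$ in $L^2$. The integral against $A$ is adapted because $E_b$ fixes each of its Riemann sums over $[0,b]$. ∎

## 4. Quadratic covariation

Nothing in this section depends on Section 3.

### 4.1. Construction of quadratic covariation

Put $Q_\pi(\Lambda,X,Y)=\sum_\pi\Lambda(s)[X_{st},Y_{st}]$ and $\|\Lambda\|_T=\sup_{t\le T}\|\Lambda(t)\|_{2,2;1}$. The map $Q_\pi$ is trilinear, and the Cauchy–Schwarz inequality gives

$$
\|Q_\pi(\Lambda,X,Y)\|_1\le\|\Lambda\|_T\,|X|_\pi|Y|_\pi.\tag{4.1}
$$

**Lemma 4.1 (Refining a quadratic sum).** *Let $M$ and $N$ be martingales with values in $\mathcal A$ and $\mathcal B$, with $\|M_{0T}\|_2,\|N_{0T}\|_2\le c$. Let $\Lambda$ be an adapted bilinear process, not necessarily continuous, with $|||\Lambda(t)|||\le K$ on $[0,T]$. If $\rho$ refines $\pi$ and $|\pi|\le\delta$, then*

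$$
\|Q_\pi(\Lambda,M,N)-Q_\rho(\Lambda,M,N)\|_1\le cK\big(\omega_M(\delta)+\omega_N(\delta)\big)+c^2\omega_\Lambda(\delta).\tag{4.2}
$$

*Here $\omega_M,\omega_N$ refer to $\|\cdot\|_\infty$, and $\omega_\Lambda$ refers to $\|\cdot\|_{2,2;1}$.*

*Proof.* Let $G(s,t)=\Lambda(s)[M_{st},N_{st}]$. Expanding $M_{rt}=M_{rs}+M_{st}$ and $N_{rt}=N_{rs}+N_{st}$ gives

$$
\partial G(r,s,t)=\Lambda(r)[M_{rs},N_{st}]+\Lambda(r)[M_{st},N_{rs}]-\Lambda_{rs}[M_{st},N_{st}].
$$

By (1.2) with $u=s$ and $u=t$, the first term is annihilated by $E_s$ and fixed by $E_t$. Its $L^2$ norm is at most $K\omega_M(\delta)\|N_{st}\|_2$, so it lies in $\mathcal D_{st}$. By (2.1) and (2.2), its sum over $\rho$ has $L^2$ norm, and hence $L^1$ norm, at most $cK\omega_M(\delta)$.

Symmetrically, the second term contributes at most $cK\omega_N(\delta)$. By Cauchy–Schwarz, the third contributes at most $\omega_\Lambda(\delta)|M|_\rho|N|_\rho\le c^2\omega_\Lambda(\delta)$. Now apply Lemma 2.2. ∎

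*Proof of Theorem 1.3.* Write $X=X(0)+M+A$ and $Y=Y(0)+N+B$. By (4.1) and (2.2),

$$
Q_\pi(\Lambda,X,Y)-Q_\pi(\Lambda,M,N)=Q_\pi(\Lambda,A,Y)+Q_\pi(\Lambda,M,B)
$$

tends to $0$ uniformly as $|\pi|\to0$. It therefore suffices to treat $Q_\pi:=Q_\pi(\Lambda,M,N)$.

Choose $L^\infty$-continuous martingales $M^n\to M$ and $N^n\to N$ as in the second hypothesis. Let $c$ bound all the norms $\|M^n_{0T}\|_2$ and $\|N^n_{0T}\|_2$. Put $\Lambda^n(t)=\Lambda(\lfloor nt\rfloor/n)$. This process is adapted and takes finitely many values on $[0,T]$, so the first hypothesis gives

$$
K_n:=\sup_{t\le T}|||\Lambda^n(t)|||<\infty.
$$

By trilinearity, (4.1), and (2.2), every partition $\pi$ satisfies

$$
\|Q_\pi-Q_\pi(\Lambda^n,M^n,N^n)\|_1\le\eta_n,
$$

where

$$
\eta_n:=c^2\omega_\Lambda(1/n)+c\|\Lambda\|_T\big(\|(M-M^n)_{0T}\|_2+\|(N-N^n)_{0T}\|_2\big)\xrightarrow{n\to\infty}0 .
$$

Suppose $\rho$ refines $\pi$ and $|\pi|\le\delta\le1/n$. Then $\omega_{\Lambda^n}(\delta)\le\omega_\Lambda(2/n)$, so Lemma 4.1 gives

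$$
\|Q_\pi-Q_\rho\|_1\le2\eta_n+cK_n\big(\omega_{M^n}(\delta)+\omega_{N^n}(\delta)\big)+c^2\omega_\Lambda(2/n).
$$

Letting $\delta\to0$ and then $n\to\infty$ proves (2.3). Thus the integral exists.

By (1.2), $E_b$ fixes every Riemann sum over $[0,b]$, so the integral is adapted. Passing to the limit in (4.1) gives

$$
\Big\|\int_a^b\Lambda[dM,dN]\Big\|_1\le\|\Lambda\|_T\|M_{ab}\|_2\|N_{ab}\|_2 .
$$

This proves continuity. With Cauchy–Schwarz and (2.2), it also bounds the variation on $[0,T]$ by $\|\Lambda\|_T\|M_{0T}\|_2\|N_{0T}\|_2$. ∎

### 4.2. Application: Burkholder–Davis–Gundy inequalities

For completeness, we include this application. The deduction is a condensed form of the one in [9, §5.4] and is not used elsewhere.

Its input is the following theorem of Pisier and Xu [15]. For $2\le p<\infty$, there are constants $\alpha_p,\beta_p>0$ such that every finite $L^p$-martingale $(x_k)_{k=0}^m$, with $d_0=x_0$ and $d_k=x_k-x_{k-1}$, satisfies

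$$
\alpha_p^{-1}h\le\|x_m\|_p\le\beta_ph,\qquad
h=\max\Big\{\Big\|\sum_k d_k^*d_k\Big\|_{p/2},\Big\|\sum_k d_kd_k^*\Big\|_{p/2}\Big\}^{1/2}.\tag{4.3}
$$

The constants may be taken increasing in $p$; see [11] for their growth.

**Corollary 4.2.** *Let $2\le p<\infty$ and $t\ge0$. Let $M$ be an $L^p$-martingale that is a locally uniform $L^2$-limit of $L^\infty$-continuous martingales. Then*

$$
S=M(0)^*M(0)+\int_0^tdM^*\,dM\quad\text{and}\quad S'=M(0)M(0)^*+\int_0^tdM\,dM^*
$$

*lie in $L^{p/2}$, and $\mathbb E[S]=\mathbb E[S']=\|M(t)\|_2^2$. With $h_p=\max\{\|S\|_{p/2},\|S'\|_{p/2}\}^{1/2}$,*

$$
\alpha_p^{-1}h_p\le\|M(t)\|_p=\sup_{s\le t}\|M(s)\|_p\le\beta_ph_p.
$$

*Proof.* The middle equality holds because each $E_s$ contracts $L^p$. Sample $M$ along partitions of $[0,t]$ with mesh tending to zero, and let $S_n,S_n'$ be the two sums in (4.3). Theorem 1.3, applied to $(x,y)\mapsto x^*y$ and $(x,y)\mapsto xy^*$, gives $S_n\to S$ and $S_n'\to S'$ in $L^1$. Orthogonality gives $\mathbb E[S_n]=\mathbb E[S_n']=\|M(t)\|_2^2$. The trace identities and the case $p=2$ follow in the limit.

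Let $p>2$. By (4.3), $S_n$ and $S_n'$ lie in the closed ball of radius $\alpha_p^2\|M(t)\|_p^2$ in $L^{p/2}$. This ball is weakly compact, so it contains $S$ and $S'$. That is the lower bound.

For $2\le q<p$, Hölder interpolation between $L^1$ and $L^{p/2}$ shows that both sequences converge in $L^{q/2}$. Thus (4.3) gives $\|M(t)\|_q\le\beta_qh_q\le\beta_ph_p$. Let $q\uparrow p$. ∎

## 5. Itô's formula

This section uses only Sections 2 and 3.

*Proof of Theorem 1.4.* Write $X=X(0)+M+B$, with $M$ an $L^2$-continuous martingale and $B$ continuous and of locally bounded variation in $L^1$. Then

$$
\|X_{st}\|_2^2=\mathbb E[X_{st}^*M_{st}]+\mathbb E[X_{st}^*B_{st}]
\le\tfrac12\|X_{st}\|_2^2+\tfrac12\|M_{st}\|_2^2+\|X_{st}\|_\infty\|B_{st}\|_1 .
$$

Summing over $\pi$, with $\omega_X$ taken in operator norm, we obtain

$$
|X|_\pi^2\le\|M_{ab}\|_2^2+2\,\omega_X(|\pi|)\,V_1(B).\tag{5.1}
$$

Put $J=D_1F(Z)$, $H=D_2F(Z)$, and $\Lambda=D_2^2F(Z)$. Define $R(s,t)$ by

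$$
F(Z(t))-F(Z(s))=J(s)[A_{st}]+H(s)[X_{st}]+\tfrac12\Lambda(s)[X_{st},X_{st}]+R(s,t).\tag{5.2}
$$

*The remainder.* Give $\mathcal A_\beta\times\mathcal B_\gamma$ the maximum norm. Let $\varepsilon(h)$ be the supremum of

$$
\|D_1F(z')-D_1F(z)\|_{\infty;\infty}+\|D_2^2F(z')-D_2^2F(z)\|_{2,2;1}
$$

over $z\in Z([0,T])$ and $\|z'-z\|\le h$. Since $Z([0,T])$ is compact, all such $z'$ lie in $\mathcal U$ when $h$ is small. Also, $\varepsilon(h)\to0$ as $h\to0$. Indeed, if $z_n\in Z([0,T])$ and $z_n'-z_n\to0$, then along a subsequence both tend to one point of $\mathcal U$, where the derivatives are continuous.

Suppose $t-s\le\delta$, with $\delta$ small. The segments from $Z(s)$ to $(A(s),X(t))$ and from there to $Z(t)$ stay within $\omega_Z(\delta)$ of $Z(s)$, hence in $\mathcal U$. Taylor's formula along them gives

$$
\begin{aligned}
R(s,t)={}&\int_0^1\big(D_1F(A(s)+\theta A_{st},X(t))-J(s)\big)[A_{st}]\,d\theta\\
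&+\int_0^1(1-\theta)\big(D_2^2F(A(s),X(s)+\theta X_{st})-\Lambda(s)\big)[X_{st},X_{st}]\,d\theta .
\end{aligned}
$$

Since $|X|_\pi$ is bounded by (5.1), it follows that

$$
\sum_\pi\|R(s,t)\|_1\le\varepsilon\big(\omega_Z(|\pi|)\big)\big(V_\infty(A)+|X|_\pi^2\big)\xrightarrow{|\pi|\to0}0,
$$

uniformly in $[a,b]$.

*The formula.* Summing (5.2) over $\pi$ gives

$$
\frac12\sum_\pi\Lambda(s)[X_{st},X_{st}]
=F(Z(b))-F(Z(a))-\sum_\pi J(s)[A_{st}]-\sum_\pi H(s)[X_{st}]-\sum_\pi R(s,t).
$$

The processes $J$ and $H$ are $|||\cdot|||$-continuous, and $H$ is adapted. By Proposition 3.1, $\int J[dA]$ exists in operator norm, $\int H[dM]$ in $L^2$, and $\int H[dB]$ in $L^1$. If $X$ is $L^2$-decomposable, we use its $L^2$-decomposition, and the last integral exists in $L^2$.

Every term on the right therefore converges in $L^1$, uniformly in $[a,b]$. Hence so does the left side. This proves both that $\int\Lambda[dX,dX]$ exists and that the formula holds.

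*Stability.* The process $F(Z)$ is adapted and norm-continuous, and $I=\int_0^\cdot H[dM]$ is an $L^2$-continuous martingale. Thus $F(Z)-F(Z(0))-I$ is adapted and $L^1$-continuous. By the formula, it equals

$$
\int_0^\cdot J[dA]+\int_0^\cdot H[dB]+\frac12\int_0^\cdot\Lambda[dX,dX].
$$

The first two terms have locally bounded $L^1$-variation by Proposition 3.1. For the third, (5.1) gives

$$
\Big\|\int_a^b\Lambda[dX,dX]\Big\|_1\le\sup_{t\le T}\|\Lambda(t)\|_{2,2;1}\,\|M_{ab}\|_2^2 .
$$

The right side is additive over adjacent intervals by (2.1), so this term also has bounded variation on $[0,T]$. Therefore $F(Z)$ is $(L^2,L^1)$-decomposable. ∎

**Remark 5.1.** The proof never uses the adaptedness of $D_1F$ or $D_2^2F$. Beyond the operator-norm regularity needed for Taylor's formula, it asks of $D_2^2F$ only continuity as a bilinear map $L^2\times L^2\to L^1$.
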